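\documentclass[reqno,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\mathbf e}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\intO}{\int_\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\title{\bfseries A short proof of regularity and strict separation\\
for the anisotropic Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

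\begin{document}
\maketitle

\begin{abstract}
Garcke, Knopf and Wittmann proved well-posedness, regularity and strict separation for the anisotropic Cahn--Hilliard equation with logarithmic potential. We give a short, self-contained proof of these results under the same hypotheses. The $H^2$ estimate is obtained on the whole domain at once, by comparing the solution with its transport along a Lipschitz flow tangent to the boundary. Regularity in time comes from the estimate that gives uniqueness. Uniform separation in two dimensions follows by estimating one integral over one small ball.
\end{abstract}

\section{Introduction}\label{S:intro}

The anisotropic Cahn--Hilliard system
\begin{subequations}\label{CH}
\begin{alignat}{2}
\partial_t\varphi&=\nabla\cdot\big(M(\nabla\varphi,\varphi)\nabla\mu\big)&&\quad\text{in }\Omega_T=(0,T)\times\Omega,\\
\mu&=-\nabla\cdot A'(\nabla\varphi)+F'(\varphi)&&\quad\text{in }\Omega_T,\label{CH:mu}\\
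A'(\nabla\varphi)\cdot\n&=\nabla\mu\cdot\n=0&&\quad\text{on }(0,T)\times\partial\Omega,\\
\varphi(0)&=\varphi_0&&\quad\text{in }\Omega
\end{alignat}
\end{subequations}
models phase separation in materials whose interfacial energy depends on orientation. It is a weighted $H^{-1}$-gradient flow of
\[
E(\varphi)=\intO A(\nabla\varphi)+F(\varphi).
\]
The usual interface parameter has been absorbed into $A$ and $F$. The anisotropy $A$ is positively two-homogeneous, so it has no second derivative at the origin unless it is a quadratic form. The potential of main interest is the \emph{logarithmic potential}
\begin{equation}\label{LOG}
F(s)=\frac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]+\frac{\theta_c}2(1-s^2),
\qquad 0<\theta<\theta_c .
\end{equation}
Its derivative is singular at the pure phases $\pm1$. A solution that keeps a positive distance from these values is called \emph{strictly separated}.

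Weak solutions for regular potentials were constructed in \cite{GKNZ}. Building on that work, Garcke, Knopf and Wittmann \cite{GKW} treated \eqref{LOG}. Their main theorem concerns constant mobility. It gives higher regularity, separation at almost every time, and uniform separation for $d=2$. We know of no other proof of the full theorem, but parts of it have been approached differently. For the isotropic equation, separation in two dimensions goes back to \cite{MZ}. Later proofs use exponential integrability \cite{GGG} or De Giorgi iteration \cite{GP}. For anisotropies given by norms that are $C^2$ away from the origin, global second-order elliptic estimates are proved in \cite{ACCFM} by a Reilly-type identity and several approximations.

The purpose of this paper is to prove the main theorem of \cite{GKW}, and the existence, uniqueness and $H^2$ theorems on which it rests, by simpler means. There are four changes.
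\begin{itemize}[leftmargin=*]
\item \emph{Regularity in space.} This is the main simplification. The proof in \cite{GKW} consists of an interior estimate, an estimate on half-balls for $\x$-dependent coefficients, a duality argument for the normal derivative, flattening, and a covering. We replace these by one global test function and one pointwise matrix inequality.
\item \emph{Regularity in time.} The estimates for time averages of $\nabla\mu$ in \cite{GKW} are not needed. We apply the uniqueness estimate to $\varphi$ and $\varphi(\cdot-h)$.
\item \emph{Separation.} We need no bounds for $F''(\varphi)$ or $\nabla F'(\varphi)$ and no iteration. A value of $\varphi$ within $\mathrm e^{-q}$ of $\pm1$ forces the $L^q$ norm of $F'(\varphi)$ to be at least of order $q$, whereas for $d=2$ it is $O(\sqrt q)$.
\item \emph{Existence.} Time and the potential are approximated simultaneously. There is a single limit, and nothing from \cite{GKNZ} is used.
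\end{itemize}

The underlying ideas have precedents. Difference quotients up to the boundary, with the normal derivative recovered from the equation, are Nirenberg's method \cite{Nir}; a variational form is in \cite{Sav}. Curved tangential translations in boundary charts appear in \cite{BD}, and tangential vector fields on a ball in \cite[Appendix~B]{GNO}. Here the method is carried out globally, with flows of fields that are merely Lipschitz. Deriving time regularity from stability is standard for monotone evolutions \cite{Bre}. Lemma~\ref{L:stat}(a) is an estimate of Brezis--Strauss type \cite{BS}, also used in \cite{GKW}, and Lemma~\ref{L:stat}(b) is a variant of the mean value estimate of \cite{KNP,MZ}. The time discretization and the compactness argument are the customary ones, cf.\ \cite{Gar,GKW}. Liu and Xu \cite{LX} play H\"older continuity against the $\sqrt{|\ln r|}$ growth of averages of planar $H^1$ functions in a Landau--de Gennes flow. Our last step rests on the same competition.

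Section~\ref{S:main} contains the assumptions and the theorems. Existence is proved in Section~\ref{S:ex} and uniqueness in Section~\ref{S:un}. Section~\ref{S:ell} gives the elliptic estimate, and Section~\ref{S:reg} completes the proof of the main theorem.

\section{Preliminaries and main results}\label{S:main}

\subsection{Notation}

We write $\norm\cdot_q$ for the norm of $L^q(\Omega)$ and $\mean\cdot$ for the mean over $\Omega$. Let $H^1_{(m)}$ be the set of $u\in H^1(\Omega)$ with $\mean u=m$, and let $H^{-1}_{(0)}$ be the space of elements of $H^1(\Omega)'$ that vanish on constants. For $z\in H^{-1}_{(0)}$, define $\cN z\in H^1_{(0)}$ by
\[
\intO\nabla\cN z\cdot\nabla\zeta=\langle z,\zeta\rangle\quad\text{for all }\zeta\in H^1(\Omega).
\]
Then $\norm z_{-1}:=\norm{\nabla\cN z}_2$ is a Hilbert norm on $H^{-1}_{(0)}$, and $\norm z_2^2\le\norm{\nabla z}_2\norm z_{-1}$ for $z\in H^1_{(0)}$. Matrices carry the Frobenius product ``$:$'' and norm $|\cdot|$.

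Besides textbook facts on Sobolev spaces, we use two results for bounded Lipschitz domains. By the Aubin--Lions--Simon lemma \cite{Sim}, bounded subsets of $L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ are relatively compact in $C([0,T];L^2(\Omega))$. For $d=2$, Trudinger's inequality \cite{Tru} states that
\begin{equation}\label{TRU}
\norm v_q\le C_\Omega\sqrt q\,\norm v_{H^1(\Omega)}\qquad\text{for all } v\in H^1(\Omega),\ 2\le q<\infty .
\end{equation}

\subsection{General assumptions}

The following hypotheses are in force throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain with outer unit normal $\n$, and $T>0$.
\item $A\in C^1(\R^d)$ is positively two-homogeneous, and for some $a_0>0$,
\[
\big(A'(\p)-A'(\q)\big)\cdot(\p-\q)\ge a_0|\p-\q|^2\qquad\text{for all }\p,\q\in\R^d .
\]
Hence $A$ is convex, $|A'(\p)|\le C|\p|$, and $2A(\p)=A'(\p)\cdot\p\ge a_0|\p|^2$.
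\item $M:\R^d\times\R\to\R$ is continuous and lies between two positive constants.
\item $F$ is either logarithmic or regular, and $\varphi_0\in H^1(\Omega)$.

In the \emph{logarithmic} case, $F$ is given by \eqref{LOG} on $I:=(-1,1)$ and extended continuously to $[-1,1]$. We then require $|\varphi_0|\le1$ a.e.\ and $|\mean{\varphi_0}|<1$.

In the \emph{regular} case, $I:=\R$, $F\in C^1(\R)$ is bounded below, and $|F'(s)|\le C(1+|s|^{p-1})$ for some $p\in[2,6)$.
\end{enumerate}
Most results also need semiconvexity:
\begin{enumerate}[label=\textbf{(F)}]
\item For some $\lambda\ge0$, the function $\beta(s):=F'(s)+\lambda s$ is nondecreasing on $I$.
\end{enumerate}
The logarithmic potential satisfies (F) with $\lambda=\theta_c$ and $\beta=\theta\operatorname{artanh}$.

\subsection{Weak solutions}

We say that $(u,w)\in H^1(\Omega)^2$ \emph{solves} \eqref{E} if $u\in I$ a.e.\ and, for every $\eta\in H^1(\Omega)$, the function $F'(u)\eta$ is integrable and
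\begin{equation}\label{E}\tag{E}
\intO w\eta=\intO A'(\nabla u)\cdot\nabla\eta+F'(u)\eta .
\end{equation}

\begin{definition}\label{D:ws}
A weak solution of \eqref{CH} is a pair $(\varphi,\mu)$ with
\begin{gather*}
\varphi\in C([0,T];L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)'),\qquad\varphi(0)=\varphi_0,\\
\mu\in L^2(0,T;H^1(\Omega)),\qquad F'(\varphi)\in L^2(\Omega_T),
\end{gather*}
such that, for almost every $t$, the pair $(\varphi(t),\mu(t))$ solves \eqref{E} and
\begin{gather}
\langle\partial_t\varphi,\zeta\rangle=-\intO M(\nabla\varphi,\varphi)\nabla\mu\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1(\Omega),\label{WF}\\
E(\varphi(t))+\frac12\int_0^t\!\!\intO M(\nabla\varphi,\varphi)|\nabla\mu|^2\le E(\varphi_0).\label{EN}
\end{gather}
\end{definition}

Taking $\zeta=1$ shows that $\mean{\varphi(t)}=\mean{\varphi_0}=:m$ for all $t$.

\begin{theorem}\label{T:ex}
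Let $F$ be logarithmic, or regular with \textup{(F)} and with $p\le4$ if $d=3$. Then there is a weak solution for which \eqref{EN} holds at every $t\in[0,T]$, and
\begin{equation}\label{FP}
\norm{F'(\varphi(t))}_2^2\le C\big(1+\norm{\nabla\mu(t)}_2^2\big)\qquad\text{for almost every }t.
\end{equation}
In the logarithmic case, $C$ depends only on $\Omega$, $\theta_c$ and $m$.
\end{theorem}

\begin{theorem}\label{T:un}
If $M$ is constant and \textup{(F)} holds, there is at most one weak solution.
\end{theorem}

\subsection{Regularity and separation}

\begin{theorem}\label{T:H2}
Let $\Omega$ be of class $C^{1,1}$ and let $A'$ be Lipschitz. Then every weak solution satisfies $\varphi\in L^2(0,T;H^2(\Omega))$ and $A'(\nabla\varphi(t))\in H^1(\Omega;\R^d)$ for almost every $t$, and \eqref{CH:mu} holds a.e.\ in $\Omega_T$.
\end{theorem}

\begin{theorem}[Main theorem]\label{T:main}
Let $\Omega$ be of class $C^{1,1}$, let $A'$ be Lipschitz, let $M$ be constant, and assume \textup{(F)}. Suppose that $(\varphi_0,\mu_0)$ solves \eqref{E} for some $\mu_0\in H^1(\Omega)$. Then any weak solution satisfies
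\begin{align*}
\varphi&\in H^1(0,T;H^1(\Omega))\cap L^\infty(0,T;H^2(\Omega))\cap C(\overline{\Omega_T}),\\
\mu&\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\\
F'(\varphi)&\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;L^\infty(\Omega)).
\end{align*}
If $F$ is logarithmic, then for almost every $t$ there is $\delta(t)\in(0,1]$ with
\begin{equation}\label{SEP}
\norm{\varphi(t)}_\infty\le1-\delta(t).
\end{equation}
If moreover $d=2$, there is $\delta^*>0$ with
\begin{equation}\label{SEPU}
|\varphi|\le1-\delta^*\quad\text{on }\overline{\Omega_T}.
\end{equation}
\end{theorem}

\begin{remark}
These four theorems contain Theorems 2.5, 2.7, 2.8 and 2.9 of \cite{GKW}, respectively. The splitting $F=F_1+F_2$ assumed there, with $F_1$ convex and $F_2'$ Lipschitz, implies (F). The hypothesis on $\mu_0$ is their condition (I). Their Theorem~2.9 also assumes $p\le4$ for regular potentials when $d=3$; we use this restriction only for existence.
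\end{remark}

\section{Existence of weak solutions}\label{S:ex}

All our information on the potential term comes from the following lemma.

\begin{lemma}\label{L:stat}
Let $I$ be any open interval, let $F\in C^1(I)$ satisfy \textup{(F)}, and let $(u,w)$ solve \eqref{E}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\norm{\beta(u)}_q\le\norm{w+\lambda u}_q$ for all $2\le q\le\infty$.
\item Let $m=\mean u$ and $\kappa>0$ satisfy $m\pm\kappa\in I$. If $\norm u_2\le K$ and $|F'(m\pm\kappa)|\le K$, then
\[
\norm w_{H^1(\Omega)}+\norm{F'(u)}_2\le C(\Omega,\lambda,\kappa,K)\,\big(1+\norm{\nabla w}_2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=w+\lambda u$. For a nondecreasing $\sigma\in C^1(\R)$ with bounded derivative, \eqref{E} gives
\begin{equation}\label{MON}
\intO\big(g-\beta(u)\big)\sigma(u)=\intO\sigma'(u)\,A'(\nabla u)\cdot\nabla u\ge0 .
\end{equation}

(a) By mollification and dominated convergence, the left-hand side of \eqref{MON} is also nonnegative for every bounded, continuous, nondecreasing $\sigma$ on $I$ (first extend $\sigma$ to $\R$ by constants). For $q<\infty$, take $\sigma=|\beta_k|^{q-2}\beta_k$ with $\beta_k=\max\{-k,\min\{\beta,k\}\}$. Since $\beta\sigma\ge|\beta_k|^q$, H\"older's inequality yields $\norm{\beta_k(u)}_q\le\norm g_q$. Let $k\to\infty$. The case $q=\infty$ follows as $q\to\infty$.

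(b) Take $\sigma(s)=s-c$ with $c=m\pm\kappa$. Since $\beta(u)(u-c)\ge\beta(c)(u-c)$, we get $\intO(g-\beta(c))(u-c)\ge0$. Together with Poincar\'e's inequality, this gives
\[
\pm\kappa|\Omega|\big(\mean g-\beta(m\pm\kappa)\big)\le\intO(g-\mean g)u\le K\big(C\norm{\nabla w}_2+\lambda K\big).
\]
The two signs bound $\mean g$ from above and below. Hence $\norm g_2\le C(1+\norm{\nabla w}_2)$, and the claim follows from (a) with $q=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ex}]
\textit{Step 1: Approximate potentials.}
If $F$ is regular, put $F_n=F$ and $\kappa=1$. If $F$ is logarithmic, put $\kappa=(1-|m|)/2$ and choose $s_n\uparrow1$ such that $s_1\ge|m|+\kappa$ and $F',F''>0$ on $[s_1,1)$. Let $F_n\in C^1(\R)$ be equal to $F$ on $[-s_n,s_n]$ and affine on each remaining half-line. Since $F$ is even and nonnegative, $F_n\ge0$.

In both cases, the $F_n$ satisfy (F) on $\R$ with the same $\lambda$, increase with $n$, and converge to $F$ on $\overline I$. Moreover, whenever $r_n\to r$ in $\R$,
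\begin{equation}\label{PTW}
F_n'(r_n)\to F'(r)\quad\text{if }r\in I,\qquad |F_n'(r_n)|\to\infty\quad\text{if }r\notin I .
\end{equation}
Let $E_n$ be the energy with potential $F_n$. By the growth conditions, $E_n$ is G\^ateaux differentiable and weakly lower semicontinuous on $H^1(\Omega)$, and $F_n'(u)\in L^2(\Omega)$ for $u\in H^1(\Omega)$. Also, $E_n(u)\ge\frac{a_0}2\norm{\nabla u}_2^2-C$ with $C$ independent of $n$.

\textit{Step 2: The discrete problem.}
Let $\tau=T/n$ and $u^0=\varphi_0$. Given $u^{j-1}\in H^1_{(m)}$, put $M^j=M(\nabla u^{j-1},u^{j-1})$ and define $\cN_j$ like $\cN$, but with the form $\intO M^j\nabla v\cdot\nabla\zeta$. The direct method provides a minimizer $u^j\in H^1_{(m)}$ of
\[
u\mapsto E_n(u)+\frac1{2\tau}\intO M^j\big|\nabla\cN_j(u-u^{j-1})\big|^2 .
\]
Set $w^j=\mean{F_n'(u^j)}-\tau^{-1}\cN_j(u^j-u^{j-1})$. By the Euler--Lagrange equation, $(u^j,w^j)$ solves \eqref{E} with potential $F_n$. Comparison with $u^{j-1}$ gives
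\[
E_n(u^j)+\frac\tau2\intO M^j|\nabla w^j|^2\le E_n(u^{j-1}).
\]
Let $(\varphi_n,\mu_n,M_n)=(u^j,w^j,M^j)$ on $((j-1)\tau,j\tau]$, and let $\varphi_n=\varphi_0$ for $t\le0$. Let $\hat\varphi_n$ be the piecewise affine interpolant of the $u^j$. Then
\begin{gather}
\intO\partial_t\hat\varphi_n\,\zeta=-\intO M_n\nabla\mu_n\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1(\Omega)\text{ and almost all }t,\label{WFn}\\
E_n(\varphi_n(t))+\frac12\int_0^t\!\!\intO M_n|\nabla\mu_n|^2\le E(\varphi_0)\qquad\text{for all }t\in[0,T].\label{ENn}
\end{gather}
These relations and Lemma~\ref{L:stat}(b) bound $\varphi_n$ and $\hat\varphi_n$ in $L^\infty(0,T;H^1(\Omega))$, $\partial_t\hat\varphi_n$ in $L^2(0,T;H^1(\Omega)')$, $\mu_n$ in $L^2(0,T;H^1(\Omega))$, and $F_n'(\varphi_n)$ in $L^2(\Omega_T)$.

\textit{Step 3: The limit.}
We pass to subsequences without mention. We have $\hat\varphi_n\to\varphi$ in $C([0,T];L^2(\Omega))$, and $\partial_t\hat\varphi_n\rightharpoonup\partial_t\varphi$ and $\mu_n\rightharpoonup\mu$ in the spaces just listed. In particular, $\varphi(0)=\varphi_0$. Since $\varphi_n(t)=\hat\varphi_n(t')$ for some $t'$ with $|t-t'|\le\tau$, also $\varphi_n(t)\to\varphi(t)$ in $L^2(\Omega)$, uniformly in $t$. Thus $\varphi_n\to\varphi$ a.e.\ in $\Omega_T$, and $\varphi_n(t)\rightharpoonup\varphi(t)$ in $H^1(\Omega)$ for every $t$.

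By \eqref{PTW} and Fatou's lemma, $\varphi\in I$ a.e. Hence $F_n'(\varphi_n)\to F'(\varphi)$ a.e., and therefore weakly in $L^2(\Omega_T)$. Testing \eqref{E} for $(\varphi_n,\mu_n)$ with $\varphi_n-\varphi$ gives
\[
a_0\int_{\Omega_T}|\nabla(\varphi_n-\varphi)|^2\le\int_{\Omega_T}\big(\mu_n-F_n'(\varphi_n)\big)(\varphi_n-\varphi)-A'(\nabla\varphi)\cdot\nabla(\varphi_n-\varphi)\to0 .
\]
So $\varphi_n\to\varphi$ in $L^2(0,T;H^1(\Omega))$. By continuity of translations, the same holds for $\varphi_n(\cdot-\tau)$. Consequently, $A'(\nabla\varphi_n)\to A'(\nabla\varphi)$ in $L^2$, and $M_n\to M(\nabla\varphi,\varphi)$ boundedly a.e. We may now pass to the limit in \eqref{E} and \eqref{WFn}.

In \eqref{ENn}, the dissipation term is lower semicontinuous, because $M_n^{1/2}\nabla\mu_n$ converges weakly in $L^2$ to $M(\nabla\varphi,\varphi)^{1/2}\nabla\mu$. For every $t$ and $k$,
\[
\liminf_{n}E_n(\varphi_n(t))\ge\liminf_nE_k(\varphi_n(t))\ge E_k(\varphi(t)).
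\]
By continuity in time, $\varphi(t)\in\overline I$ a.e.\ in $\Omega$, so $E_k(\varphi(t))\uparrow E(\varphi(t))$. This proves \eqref{EN} for every $t$.

Finally, \eqref{FP} is Lemma~\ref{L:stat}(b). In the logarithmic case, $K$ can be chosen in terms of $\Omega$, $\theta_c$ and $m$, because $|\varphi|\le1$ and $\theta<\theta_c$.
\end{proof}

\section{Uniqueness of the weak solution}\label{S:un}

Whenever $M$ is constant, we rescale time so that $M=1$. The next estimate includes a source term, which will give time regularity in Section~\ref{S:reg}.

\begin{lemma}\label{L:stab}
Assume \textup{(F)}. Let $\varphi_i,\mu_i,r\in L^2(0,T;H^1(\Omega))$, $i=1,2$, and let $(\varphi_i(t),\mu_i(t))$ solve \eqref{E} for almost every $t$. Suppose that $z=\varphi_1-\varphi_2$ belongs to $H^1(0,T;H^{-1}_{(0)})$, that $z(0)=0$, and that for almost every $t$,
\[
\langle\partial_tz,\zeta\rangle=-\intO\nabla(\mu_1-\mu_2+r)\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1(\Omega).
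\]
Then
\[
\sup_{[0,T]}\norm z_{-1}+\norm{\nabla z}_{L^2(\Omega_T)}\le C(a_0,\lambda,T)\int_0^T\norm{\nabla r}_2 .
\]
\end{lemma}

\begin{proof}
Let $\omega=\lambda^2/(2a_0)$. Testing the two equations \eqref{E} with $z$ and subtracting, we find
\[
\intO(\mu_1-\mu_2)z\ge a_0\norm{\nabla z}_2^2-\lambda\norm z_2^2\ge\frac{a_0}2\norm{\nabla z}_2^2-\omega\norm z_{-1}^2 .
\]
The choice $\zeta=\cN z$ therefore gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm z_{-1}^2+\frac{a_0}2\norm{\nabla z}_2^2\le\omega\norm z_{-1}^2+\norm{\nabla r}_2\norm z_{-1}.
\]
Put $Y=\sup_t\mathrm e^{-\omega t}\norm{z(t)}_{-1}$ and $R=\int_0^T\norm{\nabla r}_2$. Multiplying by $2\mathrm e^{-2\omega t}$ and integrating, we obtain
\[
\mathrm e^{-2\omega t}\norm{z(t)}_{-1}^2+a_0\int_0^t\mathrm e^{-2\omega s}\norm{\nabla z(s)}_2^2\,\mathrm ds\le2RY\qquad\text{for all }t\in[0,T].
\]
Thus $Y\le2R$, and the right-hand side is at most $4R^2$.
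\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:un}]
Lemma~\ref{L:stab} with $r=0$ shows that $\varphi$ is unique, and \eqref{E} determines $\mu$.
\end{proof}

\section{Regularity for a quasilinear elliptic Neumann problem}\label{S:ell}

\begin{theorem}\label{T:ell}
Let $\Omega$ be of class $C^{1,1}$. Let $a:\R^d\to\R^d$ be Lipschitz with constant $L$ and strongly monotone with constant $a_0$, and let $a(0)=0$. If $u\in H^1(\Omega)$ and $f\in L^2(\Omega)$ satisfy
\begin{equation}\label{QL}
\intO a(\nabla u)\cdot\nabla\eta=\intO f\eta\qquad\text{for all }\eta\in H^1(\Omega),
\end{equation}
then $u\in H^2(\Omega)$, $a(\nabla u)\in H^1(\Omega;\R^d)$, and
\[
\norm{\nabla u}_2+\norm{D^2u}_2\le C(\Omega,a_0,L)\norm f_2 .
\]
\end{theorem}

\begin{proof}
Testing with $u-\mean u$ gives $\norm{\nabla u}_2\le C\norm f_2$.

\textit{Step 1: Flows tangent to the boundary.}
Let $X:\R^d\to\R^d$ be bounded and Lipschitz, with $X\cdot\n=0$ on $\partial\Omega$, and let $\Phi_h$ be its flow. In Steps 1 and 2, constants may depend on $X$, and $|h|$ is small.

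We have $\Phi_h(\Omega)=\Omega$. Indeed, near a boundary point, $\partial\Omega$ is the zero set of $\rho=x_d-\gamma(x_1,\dots,x_{d-1})$ in suitable coordinates, with $\gamma\in C^{1,1}$. The Lipschitz function $X\cdot\nabla\rho$ vanishes where $\rho=0$, so $|X\cdot\nabla\rho|\le C|\rho|$. By Gronwall's lemma, no trajectory can reach or leave $\partial\Omega$.

Gronwall's lemma also shows that $\Phi_h-\id$ has Lipschitz constant at most $\mathrm e^{|h|\operatorname{Lip}X}-1$. Hence $\Phi_h$ is bi-Lipschitz and
\begin{equation}\label{DPHI}
|D\Phi_h-\mathrm{Id}|\le C|h|\quad\text{a.e.}
\end{equation}
The chain rule and the change of variables formula apply to such maps \cite[Section~2.2]{Zie}. In particular, composition with $\Phi_h$ is uniformly bounded on $L^2(\Omega)$ and on $H^1(\Omega)$. The identity $v\circ\Phi_h-v=\int_0^h(X\cdot\nabla v)\circ\Phi_s\,\mathrm ds$ extends from smooth $v$ to $v\in H^1(\Omega)$ by density, and it gives
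\begin{equation}\label{DQ}
\norm{v\circ\Phi_h-v}_2\le C|h|\,\norm{\nabla v}_2,\qquad
\frac{v\circ\Phi_h-v}h\to X\cdot\nabla v\quad\text{in }L^2(\Omega)\text{ as }h\to0 .
\end{equation}
For $v\in H^1_{\rm loc}(\Omega)$, the convergence holds in $L^2_{\rm loc}(\Omega)$.

\textit{Step 2: Derivatives along the flow.}
Put $z=u\circ\Phi_h-u$ and test \eqref{QL} with $\eta=z\circ\Phi_{-h}-z$. Changing variables in the term that contains $z\circ\Phi_{-h}$, we get
\[
\intO\big(V_h-a(\nabla u)\big)\cdot\nabla z=\intO f\eta,\qquad
V_h:=\det(D\Phi_h)\,(D\Phi_h)^{-1}a\big((\nabla u)\circ\Phi_h\big).
\]
Since $\nabla(u\circ\Phi_h)=D\Phi_h^T\,(\nabla u)\circ\Phi_h$, estimate \eqref{DPHI} implies
\[
\norm{\nabla(u\circ\Phi_h)-(\nabla u)\circ\Phi_h}_2+\norm{V_h-a(\nabla(u\circ\Phi_h))}_2\le C|h|\,\norm{\nabla u}_2 .
\]
Moreover, $\norm\eta_2\le C|h|\,\norm{\nabla z}_2$ by \eqref{DQ}. Strong monotonicity now yields
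\[
a_0\norm{\nabla z}_2^2\le\intO\big(a(\nabla(u\circ\Phi_h))-a(\nabla u)\big)\cdot\nabla z\le C|h|\,\norm f_2\norm{\nabla z}_2 ,
\]
and therefore
\begin{equation}\label{KEY}
\norm{(\nabla u)\circ\Phi_h-\nabla u}_2\le C|h|\,\norm f_2 .
\end{equation}
First take $X=\chi\e_k$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near a given compact set. On that set $\Phi_h(\x)=\x+h\e_k$, so \eqref{KEY} shows that $u\in H^2_{\rm loc}(\Omega)$. For general $X$, we can then divide \eqref{KEY} by $|h|$ and let $h\to0$. Writing $U=D^2u$, we obtain
\begin{equation}\label{TAN}
\norm{UX}_2\le C\norm f_2 .
\end{equation}

\textit{Step 3: The remaining derivative.}
As $\Omega$ is of class $C^{1,1}$, the normal $\n$ has a Lipschitz extension $\bnu:\R^d\to\R^d$ with $|\bnu|\le1$. Put $Q=\bnu\otimes\bnu$ and $P=\mathrm{Id}-Q$. The columns of $P$ are admissible fields $X$, so \eqref{TAN} gives
\begin{equation}\label{UP}
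\norm{UP}_2\le C(\Omega,a_0,L)\norm f_2 .
\end{equation}
Since $a$ is Lipschitz, $a(\nabla u)\in H^1_{\rm loc}$. Let $W$ be its Jacobian matrix; by \eqref{QL}, $\tr W=-f$. The difference quotients of $\nabla u$ and $a(\nabla u)$ in a direction $\xi$ converge in $L^2_{\rm loc}$ to $U\xi$ and $W\xi$. Hence, almost everywhere,
\[
|W\xi|\le L|U\xi|,\qquad W\xi\cdot U\xi\ge a_0|U\xi|^2
\]
for all rational $\xi$, and thus for all $\xi\in\R^d$. Applying this to the columns of $\mathrm{Id}$ and of $P$, we find
\[
|W|\le L|U|,\qquad |WP|\le L|UP|,\qquad W:U\ge a_0|U|^2 .
\]
Now decompose
\[
U=(\bnu\cdot U\bnu)\,Q+(UP+PUQ).
\]
Because $U$ is symmetric, the last bracket has norm at most $2|UP|$. Furthermore, $W:Q=-f-\tr(WP)$. It follows that
\[
a_0|U|^2\le W:U\le|U|\big(|f|+\sqrt d\,L|UP|\big)+2L|U|\,|UP| ,
\]
that is,
\[
a_0|U|\le|f|+(2+\sqrt d)L\,|UP|\qquad\text{a.e.\ in }\Omega .
\]
Together with \eqref{UP} and $|W|\le L|U|$, this proves the theorem.
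\end{proof}

\section{Regularity and separation for the anisotropic Cahn--Hilliard equation}\label{S:reg}

\begin{proof}[Proof of Theorem~\ref{T:H2}]
For almost every $t$, Theorem~\ref{T:ell} applies with $a=A'$ and $f=\mu(t)-F'(\varphi(t))$. It shows that $A'(\nabla\varphi(t))\in H^1(\Omega;\R^d)$, so that \eqref{E} implies \eqref{CH:mu}, and that
\begin{equation}\label{H2}
\norm{\varphi(t)}_{H^2(\Omega)}\le C\big(|m|+\norm{\mu(t)}_2+\norm{F'(\varphi(t))}_2\big).
\end{equation}
The right-hand side belongs to $L^2(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\textit{Step 1: Regularity in time.}
Set $(\varphi,\mu)(t)=(\varphi_0,\mu_0)$ for $t<0$. The extended pair solves \eqref{E} at almost every time, and $\partial_t\varphi=0$ for $t<0$. For $0<h<T$, the pairs $(\varphi,\mu)$ and $(\varphi,\mu)(\cdot-h)$ therefore satisfy the hypotheses of Lemma~\ref{L:stab} with $r=\mathbf 1_{(0,h)}\mu_0$. Hence
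\[
\sup_{[0,T]}\norm{\varphi-\varphi(\cdot-h)}_{-1}+\norm{\nabla(\varphi-\varphi(\cdot-h))}_{L^2(\Omega_T)}\le Ch\norm{\nabla\mu_0}_2 .
\]
Dividing by $h$ and letting $h\to0$, we obtain
\[
\partial_t\varphi\in L^\infty(0,T;H^{-1}_{(0)})\cap L^2(0,T;H^1_{(0)}).
\]
By \eqref{WF}, $\norm{\nabla\mu}_2=\norm{\partial_t\varphi}_{-1}$, so $\nabla\mu\in L^\infty(0,T;L^2(\Omega;\R^d))$.

\textit{Step 2: Regularity in space.}
Lemma~\ref{L:stat}(b) gives $\mu\in L^\infty(0,T;H^1(\Omega))$ and $F'(\varphi)\in L^\infty(0,T;L^2(\Omega))$. Then \eqref{H2} gives $\varphi\in L^\infty(0,T;H^2(\Omega))$. Theorem~\ref{T:ell}, applied to \eqref{WF} with $a(\p)=\p$ and $f=-\partial_t\varphi$, gives $\mu\in L^2(0,T;H^2(\Omega))$.

Since $\varphi\in C([0,T];L^2(\Omega))$, the $H^2$ bound on $\varphi(t)$ holds for every $t$. As $d\le3$, there is thus a constant $K$ with
\begin{equation}\label{HOL}
\norm{\varphi(t)}_{C^{0,1/2}(\overline\Omega)}\le K\qquad\text{for all }t\in[0,T].
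\end{equation}
By the Arzel\`a--Ascoli theorem, continuity in $L^2(\Omega)$ improves to continuity in $C(\overline\Omega)$. Hence $\varphi\in C(\overline{\Omega_T})$.

\textit{Step 3: Separation at almost every time.}
By Step 2, the function $c(t):=\norm{\mu(t)+\lambda\varphi(t)}_\infty$ belongs to $L^2(0,T)$. Lemma~\ref{L:stat}(a) gives $\norm{\beta(\varphi(t))}_\infty\le c(t)$, so $F'(\varphi)\in L^2(0,T;L^\infty(\Omega))$. In the logarithmic case, $\beta=\theta\operatorname{artanh}$, and \eqref{SEP} follows with $\delta(t)=1-\tanh(c(t)/\theta)$.

\textit{Step 4: Uniform separation for $d=2$.}
Lemma~\ref{L:stat}(a), Step 2 and \eqref{TRU} show that, for all $t$ outside a null set,
\begin{equation}\label{SQ}
\norm{\beta(\varphi(t))}_q\le C\sqrt q\qquad\text{for all }q\in[2,\infty),
\end{equation}
with $C$ independent of $t$ and $q$. Fix such a $t$, and suppose that $|\varphi(t,\x_0)|\ge1-\mathrm e^{-q}$ for some $\x_0\in\overline\Omega$ and $q\ge2$. Let $S$ be the intersection of $\Omega$ with the ball of radius $\mathrm e^{-2q}$ about $\x_0$. Since $\Omega$ is Lipschitz, $|S|\ge c_\Omega\mathrm e^{-4q}$ with $c_\Omega>0$. By \eqref{HOL}, $1-|\varphi(t)|\le(1+K)\mathrm e^{-q}$ on $S$. Using $|\beta(s)|\ge-\frac\theta2\ln(1-|s|)$, we conclude from \eqref{SQ} that
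\[
\frac\theta2\big(q-\ln(1+K)\big)\,c_\Omega^{1/q}\,\mathrm e^{-4}\le\norm{\beta(\varphi(t))}_{L^q(S)}\le C\sqrt q .
\]
This fails for some large $q=q_*$ that does not depend on $t$ or $\x_0$. Hence $|\varphi(t)|<1-\mathrm e^{-q_*}$ on $\overline\Omega$ for almost every $t$. As $\varphi$ is continuous, \eqref{SEPU} holds with $\delta^*=\mathrm e^{-q_*}$.
\end{proof}

\end{document}
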